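\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{introA}{Theorem \ref{cuspidal}}
\newtheorem*{introB}{Theorem \ref{linear}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\title{Free lattices in the cuspidal representations of $SL_2(q)$,
and the Burnside--Schur question for simple groups
with abelian Sylow $2$-subgroups\thanks{\emph{Mathematics subject
classification (2020):} 20C10, 20C33, 11R18, 11R29.}}
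\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $G$ be a finite group of exponent $e$. A question going back to Burnside
and Schur asks whether every complex representation of $G$ can be written
over $\Z[\zeta_e]$. We answer it affirmatively for $SL_2(q)$ and $PSL_2(q)$,
for every prime power $q$ (Theorem \ref{linear}). The essential case is that
of the cuspidal representations of degree $q-1$ (Theorem \ref{cuspidal}).
\\[2pt]
For even $q$ the prime $2$ is unramified in $\Q(\zeta_e)$, and the invariant
lattices vary from one prime above $2$ to another. We construct such lattices
from height functions on a finite set (Theorem \ref{dyadic}), and we show that
one and the same index occurs at all these primes (Theorem \ref{common}).
\\[2pt]
We also answer the question for the Suzuki groups and the small Ree groups
(Theorem \ref{twisted}), and hence for all simple groups with abelian Sylow
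$2$-subgroups (Corollary \ref{abelian}). For arbitrary $G$ it remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite group of exponent $e$, and let $\chi$ be an irreducible
complex character of $G$ of degree $d$. By Brauer's theorem, $\chi$ is afforded
by a module $V$ over $\Q(\zeta_e)$. We call $\chi$ \emph{integral} if it is
afforded by a homomorphism $G\to GL_d(\Z[\zeta_e])$. This means that $V$
contains a $G$-stable lattice which is free over $\Z[\zeta_e]$. The
Burnside--Schur question asks whether $\chi$ is always integral.
\\[4pt]
Let $q=p^f$ be a prime power, and let $\vartheta$ be a character of the group
of elements of norm $1$ in $\F_{q^2}$, with $\vartheta^2\ne1$. Let
$V(\vartheta)$ be the associated cuspidal representation of $SL_2(q)$, of
degree $q-1$ (Definition \ref{model}). The main result is the following.

\begin{introA}
Let $q=p^f$ and $\vartheta^2\neq1$. Let $r\in\{q+1,(q+1)/2\}$ be an integer
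with $\vartheta^r=1$.
\\
Then $V(\vartheta)$ can be written over $\Z[\zeta_{pr}]$. In particular, for
even $q$ it can be written over $\Z[\zeta_{q+1}]$.
\end{introA}

\noindent
There is an obvious free lattice in $V(\vartheta)$ which is stable away from
$p$. The task is to correct it at the primes $\pp\mid p$ by a principal ideal.
First, in Section \ref{local}, we construct stable lattices at $\pp$ from the
valuations of Gauss sums. For odd $p$ one of them is distinguished, and it does
the job. For $p=2$ this lattice would require a ramified extension, which is not
available. Second, in Section \ref{heights}, we show that for $p=2$ a certain
index, depending only on $f$, is nevertheless attained at every $\pp$. Third,
in Section \ref{global}, we assemble the local lattices. No information on class
numbers is used.
\\[4pt]
The characters of degree $(q\pm1)/2$ are covered by a descent argument
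(Theorem \ref{descent}). Together this gives:

\begin{introB}
Let $q$ be a prime power, and let $G=SL_2(q)$ or $G=PSL_2(q)$.
\\
Then every irreducible character of $G$ is integral.
\end{introB}

\noindent
In Section \ref{last} we prove the same for the simple groups ${}^2B_2(q)$ and
${}^2G_2(q)$, where self-dual lattices suffice (Theorem \ref{twisted}). It
follows for all simple groups with abelian Sylow $2$-subgroups (Corollary
\ref{abelian}). These include all simple groups for which $2$ is unramified in
$\Q(\zeta_e)$.
\\[4pt]
The subject begins with Burnside \cite{Bu} and Schur \cite{Sc}. Over an
arbitrary splitting field a free stable lattice need not exist, see \cite{CRW}
and \cite{Se}. Cliff, Ritter and Weiss \cite{CRW} answered the question for
solvable groups, and Knapp and Schmid \cite{KS} reduced it to a problem on
quasi-simple groups. Riese \cite{Ri} treated $SL_2(q)$. To our knowledge, the
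characters of degree $q-1$ for non-prime $q$ have remained open since then.
\\[4pt]
The local structure in Section \ref{local} is known in other forms. Lemma
\ref{fibres} reflects the decomposition numbers of Burkhardt \cite{Bk}, and the
stable lattices are described by Nebe \cite{Ne} for $p=2$ and by Emerton, Gee and
Savitt \cite{EGS} for odd $p$. We give a short direct derivation of what we need.
The new step is the comparison of different primes in Section \ref{heights}.
\\[4pt]
We do not settle the question for arbitrary finite groups. In particular, for
even $q$ we do not claim that our lattices are invariant under the automorphisms
of $G$ which fix $\chi$, as one would want for passing to extensions of $G$.

\section{Notation and basic facts}

Let $\zeta_n$ denote a primitive $n$-th root of unity. For $z\in\R/\Z$ let
$\langle z\rangle\in[0,1)$ be its representative, and let
$\|z\|=\min(\langle z\rangle,1-\langle z\rangle)$.
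\\[4pt]
Let $K$ be a number field with ring of integers $\oo$, and let $V$ be a $K$-vector
space of dimension $d$. Lattices in $V$ are finitely generated $\oo$-submodules
of rank $d$. A subscript $\pp$ denotes completion at the prime ideal $\pp$. The
completions of a lattice may be changed arbitrarily at finitely many primes. A
lattice is stable under a group if and only if all its completions are.
\\[4pt]
For lattices $L_0$ and $L$, the index $[L_0:L]$ is the fractional ideal with
$\Lambda^dL=[L_0:L]\,\Lambda^dL_0$. If $L_0$ is free, then by Steinitz's theorem
$L$ is free if and only if $[L_0:L]$ is principal.
\\[4pt]
The only fact about ideal classes needed for $SL_2(q)$ is the following,
compare \cite{Za}.

\begin{lemma}\label{ambiguous}
Let $K=\Q(\zeta_n)$, and let $\mathfrak a$ be a fractional ideal of $K$ whose
exponent at $\pp$ depends only on the rational prime below $\pp$. Then
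$\mathfrak a$ is principal.
\end{lemma}

\begin{proof}
The product of the primes above $p$ is generated by $p$ if $p\nmid n$. It is
generated by $1-\zeta_{p^a}$ if $p^a>1$ is the exact power of $p$ in $n$.
\end{proof}

\begin{lemma}[Stickelberger]\label{stickelberger}
Let $P=p^m$, and let $E$ be a finite extension of $\Q_p$ containing $\zeta_p$ and
$\zeta_{P-1}$, with valuation $v$ normalised by $v(p)=1$. Let
$\omega:\F_P^\times\to E^\times$ be the Teichm\"uller character of an embedding of
$\F_P$ into the residue field, and let $\psi\neq1$ be an additive character of
$\F_P$. For $z\in(P-1)^{-1}\Z/\Z$ we then have
\[
v\Bigl(\sum_{t\in\F_P^\times}\omega(t)^{-(P-1)z}\psi(t)\Bigr)
=\sum_{i=0}^{m-1}\langle p^iz\rangle .
\]
The right side is $1/(p-1)$ times the sum of the base $p$ digits of
$(P-1)\langle z\rangle$.
\end{lemma}

\begin{proof}
See \cite[\S 6.2]{Ws}.
\end{proof}

\section{Characters with rational or quadratic values}

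\begin{theorem}\label{descent}
Let $G$ be a finite group of exponent $e$, and let $\chi$ be an irreducible
character of degree $d$ with field of values $F$. Suppose that $d$ is odd or
$4\mid e$, and that one of the following holds.
\begin{enumerate}[(i)]
\item $F=\Q$.
\item $[F:\Q]=2$, and $G$ has an automorphism $\tau$ of order $2$ such that
$\chi\circ\tau$ is the other Galois conjugate of $\chi$.
\end{enumerate}
Then $\chi$ is integral.
\end{theorem}

\begin{proof}
In case (i) let $\tau=1$. Let $K=\Q(\zeta_e)$ and
$\Gamma=\operatorname{Gal}(K/\Q)$, and let $V$ be a $KG$-module affording $\chi$.
The image $A$ of $\Q G$ in $\End_K(V)$ is central simple over $F$, and
$A\otimes_FK=\End_K(V)$.

The kernel of $\Q G\to A$ depends only on the Galois orbit of $\chi$. Hence
$\tau$ acts on $A$, and it induces the generator of $\operatorname{Gal}(F/\Q)$.
So the fixed algebra $A_0$ is central simple over $\Q$, with
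$A_0\otimes_\Q K=\End_K(V)$. The map $g\mapsto g^{-1}$ induces an involution of
$A$ which commutes with $\tau$. Therefore the Brauer class of $A_0$ has order at
most $2$.

Let $p\nmid e$ be a prime. The image of $\Z_pG$ in $A\otimes\Q_p$ is a
$\tau$-stable Azumaya algebra over the \'etale $\Z_p$-algebra
$\oo_F\otimes\Z_p$. It descends to an Azumaya algebra over $\Z_p$. Thus $A_0$
splits at $p$.

We claim that the class of $A_0$ is represented by a cocycle
$c:\Gamma\times\Gamma\to\{\pm1\}$ with $c^d=1$. If $d$ is odd, then $A_0$ splits
and we take $c=1$. Otherwise $4\mid e$. For a prime $p\mid e$ consider the cyclic
algebra with parameter $-1$ belonging to $\Q(\zeta_p)/\Q$, or to $\Q(\zeta_4)/\Q$
if $p=2$. It is ramified at $\infty$ and unramified outside $\{p,\infty\}$. So it
has invariant $1/2$ at $p$ and at $\infty$. The class of $A_0$ is a product of
such classes, and the claim follows.

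Consequently there are $\gamma$-semilinear bijections $S_\gamma$ of $V$, for
$\gamma\in\Gamma$, which commute with $A_0$ and satisfy
$S_\gamma S_\delta=c(\gamma,\delta)S_{\gamma\delta}$. Conjugation by $S_\gamma$
acts on $A$ as $1$ or as $\tau$. Hence the image of $G$, the scalar $-1$ and the
$S_\gamma$ generate a finite group. Let $L$ be a lattice stable under this group.

Since $c^d=1$, the $S_\gamma$ define a semilinear action of $\Gamma$ on
$\Lambda^dV$. By Hilbert's Theorem 90 it has a fixed vector $\xi\ne0$. Then
$\Lambda^dL=\mathfrak a\xi$ with a $\Gamma$-invariant ideal $\mathfrak a$. By
Lemma \ref{ambiguous}, $L$ is free.
\end{proof}

\section{Cuspidal lattices over $\boldsymbol{p}$-adic fields}\label{local}

Let $q=p^f$. Let $N$ and $\Tr$ be the norm and trace of $\F_{q^2}/\F_q$, and let
$\psi\neq1$ be an additive character of $\F_q$.

\begin{definition}\label{model}
Let $\vartheta$ be a character of $\ker N\subset\F_{q^2}^\times$ with
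$\vartheta^2\ne1$. Let $r\in\{q+1,(q+1)/2\}$ be an integer with $\vartheta^r=1$,
and let $K=\Q(\zeta_{pr})$ with ring of integers $\oo$.
\begin{enumerate}[(i)]
\item Let $V(\vartheta)$ be the space of functions $\Phi:\F_{q^2}^\times\to K$
with $\Phi(ut)=\vartheta(u)\Phi(t)$ for all $u\in\ker N$. The generators
$\nu(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and
$w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ of $SL_2(q)$ act by
\[
(\nu(b)\Phi)(t)=\psi(bN(t))\,\Phi(t),\qquad
(w\Phi)(t)=-\frac1q\sum_{s\in\F_{q^2}^\times}\Phi(s)\,\psi(\Tr(st^q)).
\]
\item Let $L_0\subset V(\vartheta)$ be the lattice of functions with values in
$\oo$.
\end{enumerate}
\end{definition}

\noindent
These formulas define the absolutely irreducible cuspidal representation of
degree $q-1$ attached to $\vartheta$, see \cite[\S 4.1]{Bm}. The lattice $L_0$ is
free, and its completions at the primes not dividing $p$ are stable.
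\\[4pt]
For the rest of this section fix a prime $\pp\mid p$ of $K$. Let $v$ be the
valuation of $K_\pp$ with $v(p)=1$. Its value group is $(p-1)^{-1}\Z$.

\begin{lemma}\label{residue}
The residue field of $K_\pp$ has $q^2$ elements.
\end{lemma}

\begin{proof}
We have $r\geq3$ and $p^f\equiv-1\pmod r$. So the order of $p$ modulo $r$ is
$2f/k$ for an odd divisor $k$ of $f$, and $P:=p^{f/k}\equiv-1\pmod r$. For
$k\ge3$ this would give $(P^3+1)/2\le r\le P+1$, which is impossible.
\end{proof}

\noindent
Let $\omega:\F_{q^2}^\times\to K_\pp^\times$ be a Teichm\"uller character. For
$z\in(q^2-1)^{-1}\Z/\Z$ let $\lambda_z=\omega^{-(q^2-1)z}$. Let $Z$ be the set of
those $z$ for which $\lambda_z$ extends $\vartheta$. It is a coset of
\[
Y:=(q-1)^{-1}\Z/\Z .
\]
It does not contain $0$, and it is stable under the involution $z\mapsto-qz$.
Since $q-1$ is a unit at $\pp$, the $\lambda_z$ with $z\in Z$ form a basis of
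$L_{0,\pp}$. Note that $Z$ depends on $\pp$.

\begin{definition}\label{admissible}
For $z\in Z$ and $0\le i<f$ let $u_i(z)=\langle p^iz\rangle$ and
$u_i'(z)=\langle p^iqz\rangle$.
\begin{enumerate}[(i)]
\item Let $a_0=\frac12\sum_{i<f}(1-u_i-u_i')$.
\\
For $\varepsilon\in\{\pm1\}^f$ let
$a_\varepsilon=a_0+\frac12\sum_{i<f}\varepsilon_i(u_i-u_i')$.
\item We call $a:Z\to\R$ admissible if for all $z\in Z$ and $y\in Y$
\[
a(z-y)\le a(z)+\sum_{i<f}\langle p^iy\rangle
\qquad\text{and}\qquad a(-qz)=a(z)-2a_0(z).
\]
\item For $a:Z\to(p-1)^{-1}\Z$ let
$L(a)=\{\sum_zc_z\lambda_z\mid c_z\in K_\pp,\ v(c_z)\ge a(z)\}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{stable}
Let $\vartheta$, $K$ and $\pp$ be as above.
\begin{enumerate}[(i)]
\item Let $a:Z\to(p-1)^{-1}\Z$ be admissible. Then $L(a)$ is stable under
$SL_2(q)$, and its index in $L_{0,\pp}$ has valuation $\sum_za(z)$.
\item The functions $a_0$ and $a_\varepsilon$ are admissible. Adding a constant
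and taking the minimum of finitely many functions preserve admissibility.
\item We have $\sum_za_0(z)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}${}$
\begin{enumerate}[(i)]
\item For $y\in Y$ let $\mu_y$ be the character $\omega^{-(q-1)y}$ of
$\F_q^\times$, so that $\mu_y\circ N=\lambda_y$. Let $g(\mu_y)$ and
$g(\lambda_z)$ be the Gauss sums formed with $\psi$ and with $\psi\circ\Tr$.
Fourier inversion on $\F_q^\times$ gives, for $b\ne0$,
\[
\nu(b)\lambda_z=\frac1{q-1}\sum_{y\in Y}\mu_y(b)^{-1}g(\mu_y)\,\lambda_{z-y}.
\]
The substitution $s\mapsto st^{-q}$ gives
$w\lambda_z=-q^{-1}g(\lambda_z)\,\lambda_{-qz}$. By Lemma \ref{stickelberger},
\[
v(g(\mu_y))=\sum_{i<f}\langle p^iy\rangle,\qquad v(q^{-1}g(\lambda_z))=-2a_0(z).
\]
So the two conditions of admissibility say that $\nu(b)$ and $w$ map $L(a)$ into
itself. The formula for the index is clear.

\item Up to a constant, $a_\varepsilon$ is $-\sum_i\tilde u_i$, where each
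$\tilde u_i$ is $u_i$ or $u'_i$. The function $\langle\,\cdot\,\rangle$ is
subadditive, and $qy=y$ for $y\in Y$. Hence
$\tilde u_i(z)-\tilde u_i(z-y)\le\langle p^iy\rangle$, which gives the first
condition. Since $z\ne0$ has order prime to $p$, we have
\[
u_i(-qz)=1-u_i'(z),\qquad u_i'(-qz)=1-u_i(z).
\]
For either choice of $\tilde u_i$ it follows that
$\tilde u_i(z)-\tilde u_i(-qz)=u_i(z)+u_i'(z)-1$. This gives the second condition.
The function $a_0$ is the mean of $a_\varepsilon$ and $a_{-\varepsilon}$, so it is
admissible too. The last assertion is immediate from the definition.

\item The second condition for $a_0$ reads $a_0(-qz)=-a_0(z)$.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{odd}
Let $p$ be odd. Let $c=0$ if $\vartheta(-1)=1$, and $c=1/(2p-2)$ otherwise.
\\
Then $V(\vartheta)_\pp$ contains a stable lattice whose index in $L_{0,\pp}$ has
valuation $(q-1)c$.
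\end{corollary}

\begin{proof}
The number $(p-1)(f-2a_0(z))$ is the digit sum of $(q^2-1)\langle z\rangle$. Since
$p$ is odd, it is even if and only if $(q^2-1)\langle z\rangle$ is even. This
holds if and only if $\lambda_z(-1)=\vartheta(-1)$ equals $1$. As $(p-1)f$ is even,
$a_0+c$ has values in $(p-1)^{-1}\Z$. Now apply Theorem \ref{stable} to $a_0+c$.
\end{proof}

\noindent
For $p=2$ we need the following finite sets.

\begin{definition}\label{heightdef}
Let $k$ be odd, and let $l=(l_1,\dots,l_k)$ be a tuple of positive integers.
Indices are read modulo $k$.
\begin{enumerate}[(i)]
\item Let $\NN(l)$ be the set of $n\in\Z^k$ with $0\le n_j\le l_j$ for all $j$,
and with $n_{j+1}=0$ whenever $n_j=l_j$. For $n\in\Z^k$ let $|n|=\sum_j|n_j|$. We
call $|n|$ the level of $n$.
\item A height function is a map $b:\NN(l)\to\Z$ with $b(n)\equiv|n|\pmod2$ and
$|b(n)-b(n')|\le|n-n'|$ for all $n,n'$. Its weight is
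$\wt(b)=\sum_nb(n)2^{|n|}$.
\end{enumerate}
\end{definition}

\noindent
Let now $p=2$. Then $Z=x+Y$ for a unique $x\in(q+1)^{-1}\Z/\Z$, and $x$ has the
same order as $\vartheta$. For $z=x+y$ we have $qz=y-x$. Let
$x_i\in(-\frac12,\frac12)$ represent $2^ix$. Then $x_i\neq0$ and $x_{i+f}=-x_i$.
\\[4pt]
The numbers $x_i$ and $x_{i+1}$ have opposite signs exactly when $|x_i|>\frac14$.
So the number $k$ of $i\in\Z/f$ with $|x_i|>\frac14$ is odd. We cut the cycle
$\Z/f$ after each such $i$. This gives $k$ consecutive blocks. Let
$l=(l_1,\dots,l_k)$ be the tuple of their lengths. For $y\in Y$ let
\[
I(y)=\{i\in\Z/f\mid \|2^iy\|>|x_i|\}.
\]
Equality $\|2^iy\|=|x_i|$ never occurs, because $q-1$ and $q+1$ are coprime. We
identify $n\in\NN(l)$ with the subset of $\Z/f$ which consists of the first $n_j$
elements of the $j$-th block, for all $j$. Then $|n-n'|$ is the cardinality of the
symmetric difference.

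\begin{lemma}\label{fibres}
Let $p=2$. Then $I$ maps $Y$ onto $\NN(l)$, and the fibre over $n$ has $2^{|n|}$
elements. In particular, $\sum_{n\in\NN(l)}2^{|n|}=2^f-1$.
\end{lemma}

\begin{proof}
The points $\pm x_i$ cut $\R/\Z$ into two open arcs $A_i^0\ni0$ and
$A_i^1\ni\frac12$. Thus $i\in I(y)$ means $2^iy\in A^1_i$. Over each of the arcs
$A^0_{i+1}$ and $A^1_{i+1}$, the doubling map has two continuous inverse branches.
The image of a branch is connected and avoids $\pm x_i$. So it lies in $A_i^0$ or
in $A_i^1$.
\begin{itemize}
\item The images of $A^0_{i+1}$ contain $0$ and $\frac12$. One lies in $A_i^0$ and
the other in $A_i^1$.
\item The images of $A^1_{i+1}$ contain $\pm\frac14$. Both lie in $A_i^1$ if
$|x_i|<\frac14$, and both lie in $A_i^0$ if $|x_i|>\frac14$.
\end{itemize}
Let $J\subset\Z/f$. Let $A_i=A_i^1$ for $i\in J$, and $A_i=A_i^0$ otherwise.
Consider the cyclic chains of inverse branches $A_{i+1}\to A_i$, $i\in\Z/f$. Such a
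chain exists if and only if for every $i$ with $i+1\in J$ the following holds:
$i\in J$ if $|x_i|<\frac14$, and $i\notin J$ if $|x_i|>\frac14$. This says that
$J\in\NN(l)$. In that case there are exactly $2^{|J|}$ chains.

The composite of a chain extends to a contraction of the closure of $A_0$. So it
has exactly one fixed point $y$, and $2^fy=y$. Hence $y\in Y$. No $2^iy$ is an end
point of $A_i$, and therefore $I(y)=J$. Conversely, each $y\in Y$ with $I(y)=J$
determines exactly one chain, namely the one sending $2^{i+1}y$ to $2^iy$.
\end{proof}

\begin{theorem}\label{dyadic}
Let $p=2$, and let $b$ be a height function on $\NN(l)$.
\\
Then $V(\vartheta)_\pp$ contains a stable lattice whose index in $L_{0,\pp}$ has
valuation $\wt(b)/2$.
\end{theorem}

\begin{proof}
We regard functions of $z=x+y\in Z$ as functions of $y\in Y$. We have
$u_i-u_i'=\langle2^iy+x_i\rangle-\langle2^iy-x_i\rangle$, and so
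\[
\operatorname{sgn}(x_i)\,(u_i-u_i')=
\begin{cases}2|x_i|&\text{if }i\in I(y),\\ 2|x_i|-1&\text{if }i\notin I(y).\end{cases}
\]
Hence for each $n\in\NN(l)$ the function $a_0+\frac12|I(y)-n|$ differs from one of
the $a_\varepsilon$ by a constant. Since $b$ is a height function,
\[
b(I(y))=\min_{n\in\NN(l)}\bigl(b(n)+|I(y)-n|\bigr).
\]
By Theorem \ref{stable}.(ii), the function $a:=a_0+\frac12b(I(y))$ is admissible.

Modulo $\Z$ we have $a_\varepsilon(y)-a_\varepsilon(0)=-\sum_{i<f}2^iy=-(q-1)y=0$.
So $a_0+\frac12|I(y)|$ is constant modulo $\Z$. Since $b(n)\equiv|n|\pmod 2$, the
same holds for $a$. At $y=0$ we have $u_i+u_i'=1$ and $I(0)=\emptyset$. Thus
$a(0)=b(0)/2\in\Z$, and $a$ has integer values.

By Theorem \ref{stable}.(i), the lattice $L(a)$ is stable. By Theorem
\ref{stable}.(iii) and Lemma \ref{fibres}, its index has valuation
$\frac12\sum_yb(I(y))=\wt(b)/2$.
\end{proof}

\section{Height functions of prescribed weight}\label{heights}

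\begin{definition}
Let $f\ge2$ and $h=\lfloor f/2\rfloor$.
\\
Let $m_f=2^{h+1}-2$ if $f$ is even, and $m_f=2^{h+2}-6$ if $f$ is odd.
\end{definition}

\noindent
Thus $m_f=2,2,6,10,14,26$ for $f=2,\dots,7$, and always $m_f\equiv2\pmod4$.

\begin{lemma}\label{chain}
Let $f\ge2$, $h=\lfloor f/2\rfloor$ and $l=(f)$. Then there is a height function
$b$ on $\NN(l)$ with $b(0)=0$ and weight $2^{h+1}-2$. If $f$ is odd, there is also
one with $b(0)=0$ and weight $2^{h+2}-6$.
\end{lemma}

\begin{proof}
Here $\NN(l)=\{0,\dots,f-1\}$. For $T\subset\{1,\dots,f-1\}$ let $\varepsilon_t=-1$
if $t\in T$, and $\varepsilon_t=1$ otherwise. Then
$b(n)=\varepsilon_1+\dots+\varepsilon_n$ is a height function, and
\[
\wt(b)=\sum_{t=1}^{f-1}\varepsilon_t(2^f-2^t)=(f-2-2|T|)\,2^f+2+2\sum_{t\in T}2^t .
\]
For $f=2h$ take $T=\{1,\dots,h-1\}$. For $f=2h+1$ take
$T=\{1,\dots,h-1\}\cup\{2h\}$ for the first weight, and
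$T=\{2,\dots,h\}\cup\{2h\}$ for the second.
\end{proof}

\begin{lemma}\label{ladder}
Let $f\ge4$ and $l=(f-2,1,1)$. Then there is a height function on $\NN(l)$ of
weight $m_f$.
\end{lemma}

\begin{proof}
The set $\NN(l)$ consists of $0$, of $n^*=(0,0,1)$, and of the two elements
$(t,0,0)$ and $(t-1,1,0)$ of level $t$, for $1\le t\le f-2$. Let $\beta$ be a
height function on $\{0,\dots,f-2\}$ with $\beta(0)=0$. Put $b(n)=\beta(|n|)$ for
$n\neq n^*$, and $b(n^*)=\pm1$. Since $|n-n^*|=|n|+1$ for $n\ne n^*$, this is a
height function. Its weight is $2\wt(\beta)\pm2$.

Now apply Lemma \ref{chain} to $f-1$. For $f=2h$ take $\wt(\beta)=2^h-2$ and the
upper sign. For $f=2h+1$ take $\wt(\beta)=2^{h+1}-2$ and the lower sign.
\end{proof}

\begin{lemma}\label{wide}
Let $k\geq3$ be odd, and let $l=(l_1,\dots,l_k)$ have an entry greater than $1$.
If $k=3$, suppose that at least two entries are greater than $1$. Let $M$ be the sum
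of $2^{|n|}$ over the $n\in\NN(l)$ of odd level.
\begin{enumerate}[(i)]
\item If $\NN(l)$ has an element of odd level $t\ge3$, then it has at least three
elements of level $t-2$.
\item We have $M\equiv2\pmod4$. Every integer $m\equiv2\pmod4$ with $|m|\le M$ is
the weight of a height function.
\item We have $5M\ge\sum_{n\in\NN(l)}2^{|n|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta_1,\dots,\delta_k$ be the unit vectors. They lie in $\NN(l)$.
Decreasing a positive coordinate does not lead out of $\NN(l)$.
\begin{enumerate}[(i)]
\item For $t=3$ take the unit vectors. Let $t\ge5$, and let $n$ have level $t$. If
three coordinates of $n$ are positive, or if two are at least $2$, then we can lower
the level by $2$ in three ways.

Otherwise $l_j\geq n_j\ge t-1$ for some $j$. Then $\NN(l)$ contains
$(t-2)\delta_j$. It also contains $(t-3)\delta_j+\delta_i$ for every $i\ne j$,
except for $i=j-1$ when $l_{j-1}=1$. This gives three elements, unless $k=3$ and
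$l_{j-1}=1$. In that case $l_{j+1}\ge2$ by assumption, and
$(t-4)\delta_j+2\delta_{j+1}$ is a third one.

\item There are $k$ elements of level $1$, so $M\equiv2k\equiv2\pmod4$. Arrange the
numbers $2^{|n|}$ with $|n|$ odd in increasing order, with multiplicity. By (i), the
terms preceding a term $2^t$ have sum at least
\[
3(2+2^3+\dots+2^{t-2})=2^t-2 .
\]
By induction on the number of terms, every even integer $s$ with $0\le s\le M$ is
therefore of the form $\sum_{n\in S}2^{|n|}$, for a set $S$ of elements of odd level.

Let $b=-1$ on $S$, let $b=1$ on the other elements of odd level, and let $b=0$ on the
elements of even level. Distinct elements of odd level have distance at least $2$. So
$b$ is a height function, and its weight is $M-2s$.

\item Choose $j$ with $l_j\ge2$. To each $n\in\NN(l)$ with $n_j=0$ and
$n_{j-1}<l_{j-1}$ we attach a class. It consists of all elements of $\NN(l)$ of the
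form $n+t\delta_j$, together with $n+\delta_{j-1}$ if this lies in $\NN(l)$ and
$n_{j-1}+1=l_{j-1}$. These classes partition $\NN(l)$.

In a given class, $t$ runs through $0,\dots,T-1$. Here $T\ge2$, because $l_j\ge2$.
So the class contributes at most $2^{|n|}(2^T+1)$ to the sum in (iii). One of the two
elements with $t=T-2$ and $t=T-1$ has odd level, and it contributes at least
$2^{|n|}2^{T-2}$ to $M$. Finally, $5\cdot2^{T-2}\ge2^T+1$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{common}
Let $k$ be odd, and let $l=(l_1,\dots,l_k)$ be a tuple of positive integers with sum
$f$, not all equal to $1$. Suppose that $\sum_{n\in\NN(l)}2^{|n|}=2^f-1$.
\\
Then there is a height function on $\NN(l)$ of weight $m_f$.
\end{theorem}

\begin{proof}
For $k=1$ this is Lemma \ref{chain}. If $l$ is a rotation of $(f-2,1,1)$, it is Lemma
\ref{ladder}. In all other cases $f\ge5$, and Lemma \ref{wide} applies. We have
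\[
M\ge(2^f-1)/5>m_f-4 .
\]
For $f=5,6,7$ the second inequality reads $31/5>6$, $63/5>10$ and $127/5>22$. For
$f\ge8$ it follows from $m_f<2^{(f+3)/2}$. Since $M\equiv m_f\pmod4$, we get
$M\ge m_f$. Now use Lemma \ref{wide}.(ii).
\end{proof}

\section{Lattices over cyclotomic fields}\label{global}

\begin{theorem}\label{cuspidal}
Let $q=p^f$ and $\vartheta^2\neq1$. Let $r\in\{q+1,(q+1)/2\}$ be an integer with
$\vartheta^r=1$.
\\
Then $V(\vartheta)$ can be written over $\Z[\zeta_{pr}]$. In particular, for even $q$
it can be written over $\Z[\zeta_{q+1}]$.
\end{theorem}

\begin{proof}
Let $K=\Q(\zeta_{pr})$. For every prime $\pp\mid p$ of $K$ we choose a stable lattice
$L_\pp\subset V(\vartheta)_\pp$, in such a way that the valuation of its index in
$L_{0,\pp}$ does not depend on $\pp$.
\begin{itemize}
\item Let $p$ be odd. Then we take the lattice of Corollary \ref{odd}.

\item Let $p=2$, and let $\vartheta$ have order $3$. Then $x=\pm\frac13$ and
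$l=(1,\dots,1)$ at every $\pp$. We apply Theorem \ref{dyadic} with the same height
function $b(n)=|n|$ at every $\pp$.

\item Let $p=2$, and let $\vartheta$ have order different from $3$. Suppose that
$l=(1,\dots,1)$ at some $\pp$. Then $|x_i|>\frac14$ for all $i$, and hence
$|x_{i+1}|-\frac13=-2(|x_i|-\frac13)$. By periodicity $x=\pm\frac13$, a contradiction.
So by Lemma \ref{fibres} and Theorem \ref{common} there is, at every $\pp$, a height
function of weight $m_f$. Theorem \ref{dyadic} gives a lattice whose index has
valuation $m_f/2$.
\end{itemize}
Let $L$ be the lattice which has these completions above $p$ and agrees with $L_0$
elsewhere. It is stable under $SL_2(q)$. By Lemma \ref{ambiguous} the ideal $[L_0:L]$
is principal. Hence $L$ is free.
\end{proof}

\noindent
\emph{Remark}: The primes above $2$ in the fields concerned need not be principal. For
$q=256$, the field of values of $V(\vartheta)$ contains $\Q(\sqrt{257})$. There the
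primes above $2$ have order $3$ in the class group, and $3$ divides the degree $255$.

\begin{theorem}\label{linear}
Let $q$ be a prime power, and let $G=SL_2(q)$ or $G=PSL_2(q)$.
\\
Then every irreducible character of $G$ is integral.
\end{theorem}

\begin{proof}
Let $e$ be the exponent of $G$. We go through the classical list of irreducible
characters, see \cite[\S 38]{Do}.
\begin{itemize}
\item The trivial character and the Steinberg character are afforded over $\Z$, by
submodules of the permutation module on the projective line.

\item The principal series characters, of degree $q+1$, are induced from linear
characters of a subgroup of $G$. They are afforded by monomial matrices whose non-zero
entries are $e$-th roots of unity.

\item Let $V(\vartheta)$ be a representation of $G$. If $q$ is odd and $G=PSL_2(q)$,
then $\vartheta(-1)=1$, and we take $r=(q+1)/2$. Otherwise we take $r=q+1$. In both
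cases $pr\mid e$, and Theorem \ref{cuspidal} applies.

\item For odd $q$ there remain two characters of degree $(q+1)/2$ and two of degree
$(q-1)/2$. They are rational if $q$ is a square. Otherwise their field of values is
quadratic, and the two characters of the same degree are Galois conjugate. They are
interchanged by every element of $PGL_2(q)\smallsetminus PSL_2(q)$, and this set
contains an involution. For $G=SL_2(q)$ we have $4\mid e$. Those of the four characters
which belong to $PSL_2(q)$ have odd degree. So Theorem \ref{descent} applies.\qedhere
\end{itemize}
\end{proof}

\section{Suzuki groups and Ree groups}\label{last}

For a lattice $L$ in a space with a non-degenerate symmetric bilinear form, let $L^\#$
be the dual lattice. The first lemma is standard.

\begin{lemma}\label{selfdual}
Let $E/E_0$ be an extension of $\ell$-adic fields with even ramification index. Let $G$
be a finite group, and let $W$ be an $E_0G$-module with a non-degenerate invariant
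symmetric bilinear form. Then $W\otimes E$ contains a stable lattice $L$ with $L=L^\#$.
\end{lemma}

\begin{proof}
Let $\pi$ be a prime element of $E_0$, and let $M\subset W$ be maximal among the stable
lattices with $M\subset M^\#$. Let $a\geq0$ be minimal with $\pi^aM^\#\subset M$. If
$a\geq2$, then $M+\pi^{a-1}M^\#$ contradicts the maximality of $M$. So
$\pi M^\#\subset M$.

Choose $\varpi\in E$ such that $\varpi^2/\pi$ is a unit. Let $L$ be the lattice over the
integers of $E$ generated by $M$ and $\varpi M^\#$. After extension of scalars,
$L^\#=M^\#\cap\varpi^{-1}M$. This equals $L$, as one sees in a basis of $M^\#$ adapted
to $M$.
\end{proof}

\noindent
The next lemma collects what we use from the character tables of Suzuki \cite{Su} and
Ward \cite{Wa}. The $\chi_\theta$ are the Deligne--Lusztig characters $\pm R_T^\theta$
of the non-split maximal tori, see \cite{DL}. For the Schur indices in (i) see
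\cite{Go}.

\begin{lemma}\label{tables}
Let $G={}^2B_2(q)$ with $q\ge8$ and $p=2$, or let $G={}^2G_2(q)$ with $q\geq27$ and
$p=3$. Let $U$ be a Sylow $p$-subgroup, with normaliser $B$.
\begin{enumerate}[(i)]
\item Every irreducible character of $G$ is induced from a linear character of $B$, or
is afforded over $\Q(\zeta_{2p})$, or is one of the characters $\chi_\theta$ below.

\item Let $T$ be a non-split maximal torus. It is abelian of order prime to $p$, and its
Sylow $2$-subgroup has exponent at most $2$. The group $N_G(T)/T$ contains the inversion
of $T$, and it acts freely on the non-trivial characters of $T$ of odd order.

\item For each character $\theta$ of $T$ with $\theta^2\ne1$ there is an irreducible
character $\chi_\theta$ of $G$. We have $\chi_\theta=\chi_{\theta'}$ if and only if
$\theta$ and $\theta'$ are conjugate under $N_G(T)$. Moreover
$\chi_\theta(g)=\sum_{t\in T}c(g,t)\theta(t)$, where the $c(g,t)\in\Q$ do not depend on
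$\theta$, and $c(g,t)=0$ unless $t$ is conjugate to the $p'$-part of $g$.

\item If $p=2$, then $\chi_\theta$ has odd degree. If $p=3$, then a module affording
$\chi_\theta$ has no non-zero $U$-fixed vector, and its $[U,U]$-fixed vectors afford the
irreducible character of degree $q-1$ of $B/[U,U]\cong AGL_1(q)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{dichotomy}
Let $G$ and $\chi_\theta$ be as in Lemma \ref{tables}. Let $e$ be the exponent of $G$,
let $K=\Q(\zeta_e)$, and let $F$ be the field of values of $\chi_\theta$. For every
prime $\ell$, at least one of the following holds.
\begin{enumerate}[(i)]
\item $K/F$ has even ramification index above $\ell$.
\item $\ell\ne p$, and $\chi_\theta$ is irreducible modulo $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F\subset\Q(\zeta_{|T|})$ and $2p\mid e$. So (i) holds for $\ell=p$. Let
$\ell\neq p$, and let $\theta_0$ be the $\ell'$-part of $\theta$.
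\begin{itemize}
\item Let $\theta_0^2=1$. Then $\ell$ is odd and divides $e$, because $\theta^2\neq1$.
Consider the automorphism of $K$ which inverts the roots of unity of $\ell$-power order
and fixes those of order prime to $\ell$. It has order $2$ and lies in the inertia group
of $\ell$. It sends $\theta$ to $\theta^{-1}$, and so it fixes $\chi_\theta$. Thus (i)
holds.

\item Let $\theta_0^2\ne1$. Let $\eta$ run through the characters of $T$ of
$\ell$-power order. By Lemma \ref{tables}.(ii) and (iii), the $\chi_{\theta_0\eta}$ are
pairwise distinct, they agree on $\ell$-regular elements, and their sum vanishes on
$\ell$-singular elements. Hence
$\sum_\eta\chi_{\theta_0\eta}(g)\chi_{\theta_0\eta}(g')=0$ whenever $g$ is
$\ell$-regular and $g'$ is $\ell$-singular. By Osima's theorem \cite{Os}, a set of
irreducible characters with this property is a union of $\ell$-blocks.

So all characters in the block of $\chi_\theta$ have the same restriction $\chi^\circ$
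to the $\ell$-regular elements. Every irreducible Brauer character of the block is an
integral combination of these restrictions, hence a multiple of $\chi^\circ$. Thus (ii)
holds.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{twisted}
Let $G={}^2B_2(q)$ with $q\ge8$, or let $G={}^2G_2(q)$ with $q\ge27$.
\\
Then every irreducible character of $G$ is integral.
\end{theorem}

\begin{proof}
Monomial characters are integral, and $\Z[\zeta_{2p}]\subset\Z[\zeta_e]$ is a principal
ideal domain. By Lemma \ref{tables}.(i) it remains to treat $\chi=\chi_\theta$. Let $d$
be its degree, and let $F$ and $K$ be as in Lemma \ref{dichotomy}. The field $F$ is
real, since $\chi_\theta=\chi_{\theta^{-1}}$. We first choose an $FG$-module $W$
affording $\chi$, and we normalise an invariant symmetric bilinear form on it. Let
$V=W\otimes_FK$.
\begin{itemize}
\item Let $p=2$. Since $d$ is odd, the Schur index of $\chi$ is $1$ by the theorem of
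Brauer and Speiser. So $W$ exists. We multiply the form by its determinant, which makes
the determinant a square.

\item Let $p=3$. The character of degree $q-1$ of $AGL_1(q)$ is afforded by the root
lattice $R$ of type $A_{q-1}$, and it occurs once in $\chi|_B$. So the Schur index is
$1$, and $W$ exists. We scale the form so that the space $W_1$ of $[U,U]$-fixed vectors
is isometric, as a $B$-module, to $R\otimes F$. Since $|U|$ is odd, no non-trivial
irreducible character of $U$ is real. Hence the $U$-isotypic components of $V$ are
totally isotropic and occur in dual pairs. So $V$ is hyperbolic.
\end{itemize}
In both cases $V$ has a basis with Gram determinant $\pm1$. Let $L_0$ be the free
lattice spanned by it.

We claim that $V_\pp$ contains a self-dual stable lattice for every prime $\pp$ of $K$.
Let $\pp\mid\ell$. In case (i) of Lemma \ref{dichotomy}, this is Lemma \ref{selfdual}.
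In case (ii), all stable lattices are homothetic. So a stable lattice $M$ satisfies
$M^\#=\pp^aM$, and it suffices to show that $a$ is even.
\begin{itemize}
\item Let $p=2$. Then $ad$ is even, because the determinant is a square, and $d$ is odd.

\item Let $p=3$. Since $\ell\ne3$, the orthogonal projection onto $W_1\otimes K_\pp$ is
given by an element of $\Z_\ell U$. So $M_1=M\cap(W_1\otimes K_\pp)$ is an orthogonal
summand of $M$, and $M_1^\#=\pp^aM_1$. The $B$-module $W_1\otimes K_\pp$ is irreducible
modulo $\ell$, because $B$ permutes its $q-1$ distinct characters of $U$ transitively.
Thus $M_1$ is homothetic to $R\otimes\oo_\pp$. This lattice is self-dual, as $R$ has
determinant $q$. Hence $a$ is even.
\end{itemize}
Any stable lattice in $V$ is self-dual at almost all primes. Changing it at the others,
we obtain a stable lattice $L$ with $L=L^\#$. Comparing determinants gives
$[L_0:L]^2=\oo$. So $[L_0:L]=\oo$, and $L$ is free.
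\end{proof}

\begin{corollary}\label{abelian}
Let $G$ be a finite simple group with abelian Sylow $2$-subgroups.
\\
Then every irreducible character of $G$ is integral.
\end{corollary}

\begin{proof}
We may assume that $G$ is not abelian. By \cite{Wt} and \cite{Bo}, $G$ is a group
$PSL_2(q)$, a group ${}^2G_2(q)$ with $q\geq27$, or the Janko group $J_1$. The first two
cases are Theorems \ref{linear} and \ref{twisted}. Every irreducible character of $J_1$
has Schur index $1$, see \cite{Fe}, and its values lie in $\Q(\zeta_5)$ or in
$\Q(\zeta_{19})$. Both fields have class number $1$, and $5\cdot19$ divides the exponent
of $J_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} E. Bombieri, \emph{Thompson's problem ($\sigma^2=3$)},
Invent. Math. 58 (1980), 77--100.

\bibitem{Bm} D. Bump, \emph{Automorphic Forms and Representations},
Cambridge University Press, 1997.

\bibitem{Bk} R. Burkhardt, \emph{Die Zerlegungsmatrizen der Gruppen $PSL(2,p^f)$},
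J. Algebra 40 (1976), 75--96.

\bibitem{Bu} W. Burnside, \emph{On the arithmetical nature of the coefficients in a
group of linear substitutions (third paper)},
Proc. London Math. Soc. (2) 7 (1909), 8--13.

\bibitem{CRW} G. Cliff, J. Ritter and A. Weiss, \emph{Group representations and
integrality}, J. Reine Angew. Math. 426 (1992), 193--202.

\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over
finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem{Do} L. Dornhoff, \emph{Group Representation Theory, Part A},
Marcel Dekker, 1971.

\bibitem{EGS} M. Emerton, T. Gee and D. Savitt, \emph{Lattices in the cohomology of
Shimura curves}, Invent. Math. 200 (2015), 1--96.

\bibitem{Fe} W. Feit, \emph{The computations of some Schur indices},
Israel J. Math. 46 (1983), 274--300.

\bibitem{Go} R. Gow, \emph{Schur indices of some groups of Lie type},
J. Algebra 42 (1976), 102--120.

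\bibitem{KS} W. Knapp and P. Schmid, \emph{An extension theorem for integral
representations}, J. Austral. Math. Soc. Ser. A 63 (1997), 1--15.

\bibitem{Ne} G. Nebe, \emph{The group ring of $SL_2(2^f)$ over $2$-adic integers},
J. Reine Angew. Math. 528 (2000), 183--200.

\bibitem{Os} M. Osima, \emph{Notes on blocks of group characters},
Math. J. Okayama Univ. 4 (1955), 175--188.

\bibitem{Ri} U. Riese, \emph{On integral representations for $SL(2,q)$},
J. Algebra 242 (2001), 729--739.

\bibitem{Sc} I. Schur, \emph{\"Uber Gruppen linearer Substitutionen mit Koeffizienten
aus einem algebraischen Zahlk\"orper}, Math. Ann. 71 (1911), 355--367.

\bibitem{Se} J.-P. Serre, \emph{Three letters to Walter Feit on group representations
and quaternions}, J. Algebra 319 (2008), 549--557.

\bibitem{Su} M. Suzuki, \emph{On a class of doubly transitive groups},
Ann. of Math. 75 (1962), 105--145.

\bibitem{Wt} J. H. Walter, \emph{The characterization of finite groups with abelian
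Sylow $2$-subgroups}, Ann. of Math. 89 (1969), 405--514.

\bibitem{Wa} H. N. Ward, \emph{On Ree's series of simple groups},
Trans. Amer. Math. Soc. 121 (1966), 62--89.

\bibitem{Ws} L. C. Washington, \emph{Introduction to Cyclotomic Fields},
2nd edition, Springer, 1997.

\bibitem{Za} H. Zantema, \emph{Integer valued polynomials over a number field},
Manuscripta Math. 40 (1982), 155--203.

\end{thebibliography}

\end{document}
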